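\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\operatorname{d}}
\begin{document}
\title[Galois orbits of integral Lam\'e equations]{Irreducibility and Galois orbits of\\ integral Lam\'e equations\\ with finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell_{n,N}(j)$ be the polynomial whose roots are the $j$-invariants of the integral Lam\'e equations of index $n$ with dihedral monodromy group $D_N$. We prove that $\ell_{n,N}$ is irreducible over $\Q$ whenever $N\ge(2n)^A$, and that for all $n$ and $N$ these equations form at most
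\[C\Big(1+\frac{\log n}{\log N}\Big)\]
Galois orbits, where $A$ and $C$ are absolute constants. We also show that only finitely many CM elliptic curves carry an integral Lam\'e equation with finite monodromy, whatever the index. The proof applies the arithmetic Hodge index theorem to the zeros of the pre-modular form $Z^{(n)}_{r,s}(\tau)$, which we separate at every place by means of Painlev\'e VI equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper describes how the absolute Galois group permutes the integral Lam\'e equations with finite monodromy. Let $\cL_n(N)$ be the set of these equations with index $n\ge1$ and monodromy group $D_N$, $N\ge3$, up to scalar equivalence. Its cardinality $L_n(N)$ was predicted by Dahmen and Beukers and determined by Chen, Kuo and Lin \cite{CKL}. Every equation in $\cL_n(N)$ lives on an elliptic curve $E$ defined over a number field, and we put
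\[\ell_{n,N}(j):=\prod_{\cL_n(N)}\big(j-j(E)\big)\in\Q[j].\]
Our main results are uniform in both parameters.

\begin{theorem}\label{thm-irr}
There is an absolute constant $A$ such that, if $N\ge(2n)^A$, then $\operatorname{Gal}(\overline\Q/\Q)$ acts transitively on $\cL_n(N)$ and $\ell_{n,N}$ is irreducible over $\Q$.
\end{theorem}

\begin{theorem}\label{thm-orb}
There are absolute constants $C$ and $N_0$ with the following properties. Put $\nu(n,N):=C(1+\log n/\log N)$.
\begin{itemize}
\item[(1)] For all $n\ge1$ and $N\ge3$, the set $\cL_n(N)$ has at most $\nu(n,N)$ Galois orbits. In particular, $\ell_{n,N}$ has at most $\nu(n,N)$ distinct irreducible factors.
\item[(2)] If $N\ge N_0$, every orbit has at least $L_n(N)/\nu(n,N)$ elements. If $N<N_0$, the orbits smaller than this contain at most $C\log 2n$ equations altogether.
\end{itemize}
\end{theorem}

So the number of orbits is bounded when $N\ge n^{\epsilon}$, and it is $O(\log n)$ when $N$ is fixed and $n\to\infty$.

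We use the following notation. Implied constants are absolute unless a subscript is shown, and $\langle a\rangle$ is the distance from $a$ to $\Z$. We put $\C_\infty=\C$. A \emph{place} $v$ of an object defined over a number field $k$ is an embedding $k\to\C_p$, $p\le\infty$, and $\sum_v$ is the sum over all places divided by $[k:\Q]$. Thus $h(a)=\sum_v\log^+|a|_v$ is the Weil height. We write $h_F(E)$ for the stable Faltings height, normalized by $\|dz\|^2=\operatorname{area}(E)/\pi$. Then \cite{Del}
\begin{equation}\label{hF}
h_F(E)>-\tfrac34,\qquad h(j(E))=12h_F(E)+O\big(\log(2+h(j(E)))\big).
\end{equation}

\subsection{Integral Lam\'e equation and the irreducibility conjecture}

The integral Lam\'e equation is
\begin{equation}\label{lame}
y''(z)=[n(n+1)\wp(z)+B]\,y(z),\qquad n\in\mathbb N.
\end{equation}
Monodromy groups refer to its algebraic form in the variable $\wp(z)$. The finite ones are the dihedral groups $D_N$ with $N\ge3$. After the work of Dahmen \cite{Dahmen}, the enumeration was completed as follows.

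\medskip
\noindent\textbf{Theorem A.} \cite[Theorem 1.2]{CKL} \emph{We have
\[L_n(N)=\frac12\Big(\frac{n(n+1)\Psi(N)}{24}-a_n\phi(N)-b_n\phi(\tfrac N2)\Big)+\frac23\varepsilon_n(N).\]
Here $\Psi(N)=N^2\prod_{p|N}(1-p^{-2})$, $\phi$ is Euler's function (zero at non-integers), $a_{2k}=a_{2k+1}=k(k+1)/2$ and $b_{2k}=b_{2k-1}=k^2$. The number $\varepsilon_n(N)$ is $1$ if $N=3$ and $n\equiv1\bmod3$, and is $0$ otherwise.}
\medskip

In particular $L_n(4)=0$, $L_n(N)\ll n^2N^2$ always, and $L_n(N)\gg n^2N^2$ for large $N$. Chen, Kuo, Lin and Wang computed $\ell_{1,N}$ for $N\le9$ and proposed the following; see \cite{CKLW} and \cite[\S1.2]{CKL}.

\medskip
\noindent\textbf{Conjecture.} \emph{The polynomial $\ell_{1,N}(j)$ is irreducible over $\Q$.}
\medskip

For $n=1$, Zapponi bounded from below the ramification of the field of moduli when $M$ (defined below) is prime \cite{Z1}, and described the equations with bad reduction \cite{Z2}. These local results give orbits of size $O(N)$, against a total of order $N^2$.

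Theorem \ref{thm-irr} proves the conjecture for all large $N$, together with its analogue for every index up to a fixed power of $N$. We have not computed $A$, and the conjecture is not proved here for the finitely many remaining $N$. Nor do we prove irreducibility when $N<(2n)^A$; there our result is Theorem \ref{thm-orb}.

\subsection{Pre-modular forms and transcendence}

The set $\cL_n(N)$ is cut out by the pre-modular forms $Z^{(n)}_{r,s}(\tau)$ of Lin and Wang \cite{LW2}, with $(r,s)$ of exact order $N$. One motivation for the conjecture in \cite{CKL} is that it would make the zeros of $Z^{(1)}_{r,s}$ transcendental. We obtain transcendence for all indices at once from two height inequalities.

Put $M=N$ for odd $N$ and $M=N/2$ for even $N$. Put $\vartheta=\frac{\log p}{p-1}$ if $M$ is a power of a prime $p$, and $\vartheta=0$ otherwise. Let $\Lambda_n=\operatorname{lcm}(1,\dots,n)$.

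\begin{theorem}\label{thm-ht}
Suppose that $E$ carries an equation of $\cL_n(N)$. Let $b$ be the number of primes $p\le nM$ at which $j(E)$ is not integral. Then
\begin{itemize}
\item[(1)] $h_F(E)\ge\frac12\log M-\sum_{p|M}\frac{\log p}{p-1}-\vartheta-\frac34$;
\item[(2)] $(2n+1)h_F(E)\le\log\Lambda_n+\log M+b\log(nM)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] There is an absolute constant $N_2$ such that, for $N\ge N_2$ and every $n$, no root of $\ell_{n,N}$ is an algebraic integer, and all zeros of the corresponding $Z^{(n)}_{r,s}(\tau)$ are transcendental. For $n=1$ this holds for every $N\ge5$.
\item[(2)] Only finitely many CM elliptic curves carry an integral Lam\'e equation with finite monodromy.
\item[(3)] An elliptic curve with $h_F(E)>\frac12$ carries only finitely many integral Lam\'e equations with finite monodromy.
\end{itemize}
\end{corollary}

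Some exceptions are necessary: the curve with $j=0$ occurs in $\cL_n(3)$ for every $n\equiv1\bmod 3$.

\subsection{Painlev\'e VI equation}

Let $X/\Q$ be the compactified modular curve of pairs $(t,\pm P)$, where $P$ has exact order $N$ on $y^2=x(x-1)(x-t)$. It has one component for odd $N$ and three for even $N$. The group $S_3$ relabels the $2$-torsion points and permutes the components transitively. Let $D\subset X(\overline\Q)$ be the set of zeros of $Z^{(n)}_{r,s}$ away from the cusps. Then $D/S_3=\cL_n(N)$.

By \cite{CKL}, $D$ is the set of negative poles of an algebraic solution of Painlev\'e VI equation on each component of $X$. We use this to separate the points of $D$. Put $\dd_v(t)=\min(|t|_v,|t-1|_v)$.

\begin{theorem}\label{thm-sep}
For every $x\in D$ and every place $v$ of $x$ there is $r_v\in(0,1]$ such that the disc $|t-t(x)|_v<r_v\dd_v(t(x))$ lifts to a disc in $X(\C_p)$ that meets $D$ only in $x$. We can take $r_v=1$ when $2n+1<p<\infty$ and $p\nmid2N$, and
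\[\sum\nolimits_v\log(1/r_v)\ll\log2n+\log\log N.\]
\end{theorem}

The idea of the proof of Theorems \ref{thm-irr} and \ref{thm-orb} is this. A Galois stable subset of $D$ gives a divisor of degree zero on $X$, whose arithmetic self-intersection is at most zero. Theorem \ref{thm-sep} limits the negative local contributions. Positive contributions come from the cusps, where $D$ breaks $p$-adically into long cycles that a Galois stable set cannot split. Theorem \ref{thm-ht} shows that every orbit meets many such cycles.

The use of the Hodge index theorem to prove connectedness on arithmetic surfaces goes back to Bost \cite{Bost}; see also \cite{BC}. Deng \cite{Deng} recently proved the irreducibility of Legendre polynomials by playing archimedean against $p$-adic estimates for a resultant, which is similar in spirit. Heights of size $\log N$ for torsion points on group extensions appear in work of P.~Cohen \cite{Cohen}; Theorem \ref{thm-ht}-(1) is a phenomenon of that kind.

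In \S2 we express $Z^{(n)}_{r,s}$ by a determinant and locate its zeros near the cusps. In \S3 we prove Theorems \ref{thm-irr} and \ref{thm-orb}, assuming Theorems \ref{thm-ht}, \ref{thm-sep} and \ref{thm-dist}. Theorems \ref{thm-ht} and \ref{thm-dist} and Corollary \ref{cor} are proved in \S4, with one lemma deferred to Appendix A. Theorem \ref{thm-sep} is proved in \S5.

\section{Pre-modular form and its zeros near the cusps}

\subsection{Lam\'e points}

Let $P$ be a point of exact order $N$ on an elliptic curve $E$ in characteristic zero. Call $(E,P)$ a \emph{Lam\'e point} if there are $a_1,\dots,a_n\in E\setminus\{0\}$ with sum $P$ such that \eqref{lame} has, for some $B$, a solution $y$ with
\[\operatorname{div}(y^N)=N\sum\big((a_i)-(0)\big),\qquad y^N\text{ a rational function on }E.\]
This condition is algebraic. By \cite[\S2.1]{CKL}, the pair $(E_\tau,r+s\tau)$ is a Lam\'e point if and only if $Z^{(n)}_{r,s}(\tau)=0$. The $a_i$ and $B$ are then unique, and $\cL_n(N)$ is the set of isomorphism classes of Lam\'e points. Note that $M$ is the order of $2P$.

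The Wronskian of $y(z)$ and $y(-z)$ is a nonzero constant. Hence the $2n$ points $\pm a_i$ are distinct, and
\begin{equation}\label{omega}
\omega:=d\log\frac{y(z)}{y(-z)}=\varphi\,dz,\qquad \varphi=\frac{W}{\prod_i(\wp(z)-\wp(a_i))},\quad W\ne0.
\end{equation}
The residues of $\omega$ are $\pm1$, and
\begin{equation}\label{ric}
\chi'+\chi^2=n(n+1)\wp+B,\qquad \chi:=y'/y=\tfrac12(\varphi-\varphi'/\varphi).
\end{equation}
Let $G$ be the function with divisor $M\sum((a_i)-(-a_i))$ and $G(0)=1$. Then $dG/G=M\omega$. So $G$ is a Belyi map whose only critical point over $1$ is $0$, of index $2n+1$.

\subsection{A determinant of theta functions}

Let $p\le\infty$ and $E=\C_p^*/q^\Z$, with coordinate $u$ and $dz=du/u$. This covers the \emph{bad} places, that is, the finite places with $|j|>1$. It also covers the infinite places, where we take $\tau$ in the standard fundamental domain. Write
\[P=\zeta_0q^s,\qquad \zeta_0^N=1,\quad s\in\tfrac1N\Z,\quad 0\le s<1.\]
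Replacing $P$ by $-P$ changes $s$ to $1-s$ modulo $1$. We fix roots of $q$, and read fractional powers of $u$ on a finite cover.

Let $\theta(u)=\sum_k(-1)^kq^{k(k+1)/2}u^{k+1/2}$ and $\zeta=(-1)^n\zeta_0^{-1}$. Up to constants, the products $Y=u^{-s}\prod_{i=1}^n\theta(u/u_i)$ with $\prod u_i=\zeta_0q^s$ are the nonzero series
\begin{equation}\label{Y}
Y(u)=\sum_{\nu\in\frac n2-s+\Z}c_\nu q^{\nu^2/2n}u^\nu,\qquad c_{\nu+n}=\zeta c_\nu.
\end{equation}
The first part of the next lemma is a form of the classical Hermite ansatz.

\begin{lemma}\label{lem-theta}
\begin{itemize}
\item[(1)] $(E,P)$ is a Lam\'e point if and only if there is a series $Y\ne0$ as in \eqref{Y} such that $Y(u)-Y(1/u)$ vanishes to order at least $2n+1$ at $u=1$.
\item[(2)] If $(E,P)$ is a Lam\'e point and $p<\infty$, then $2s\notin\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $y=Y/\theta^n$, so that $y^N$ has a divisor of the required form. The exponents of \eqref{lame} at $0$ are $-n$ and $n+1$, so the condition is necessary. Conversely, it makes the Wronskian of $y(z)$ and $y(-z)$ an elliptic function without poles. This constant is nonzero because $2P\ne0$. Hence $Y(1)\ne0$, and $y''/y$ is an even elliptic function whose only pole is at $0$, with principal part $n(n+1)z^{-2}$.

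(2) If $2s\in\Z$, then $Y(u)-Y(1/u)=\sum d_\nu q^{\nu^2/2n}u^\nu$ with $d_\nu=c_\nu-c_{-\nu}$. These satisfy $d_{\nu+n}+d_{\nu-n}=(\zeta+\zeta^{-1})d_\nu$. So for $\nu>n$ we have $|d_\nu|\le\max(|d_{\nu-n}|,|d_{\nu-2n}|)$, and similarly for $\nu<-n$. The dominant terms on $|u|=1$ therefore have $|\nu|\le n$. Thus the series has at most $2n$ zeros on $|u|=1$, contradicting (1).
\end{proof}

The condition in (1) reads $\sum c_\nu\nu^{2i+1}q^{\nu^2/2n}=0$ for $0\le i<n$. These are $n$ linear equations in the unknowns $c_{\nu_l}$, where
\[\nu_l:=\tfrac n2-s-l,\qquad 0\le l<n.\]
Expanding the determinant, we find that $(E,P)$ is a Lam\'e point if and only if
\begin{equation}\label{F}
F:=\sum_{k\in\Z^n}\zeta^{\sum k_l}\,V(\nu+nk)\,q^{\gamma(k)}=0,
\end{equation}
where
\[V(x)=\prod_lx_l\prod_{l<l'}(x_l^2-x_{l'}^2),\qquad \gamma(k)=\sum_l\Big(k_l\nu_l+\frac n2k_l^2\Big).\]
Assume $2s\notin\Z$. Then $\gamma(k)\ge\min(s,1-s)$ for $k\ne0$. Every sum $\nu_l+\nu_{l'}$ lies, up to sign, in the set
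\[\cR(s):=\{\sigma\in\pm2s+\Z:\ 0<\sigma\le n\},\]
which has at most $2n$ elements.

\begin{lemma}\label{lem-size}
Let $2s\notin\Z$. Then $F/V(\nu)$ has constant term $1$. It is bounded by $\Gamma_p(s)$ on $|q|<1$ if $p<\infty$, and on $|q|\le\frac12$ if $p=\infty$, where
\[\Gamma_p(s)=\prod_{\sigma\in\cR(s)}\max(1,|\sigma|_p^{-1})^{2n},\qquad \Gamma_\infty(s)=(2n)^{O(n^2)}\langle2s\rangle^{-2n}.\]
\end{lemma}

\begin{proof}
Write $V(x)=2^{-n}\prod_{l\le l'}(x_l+x_{l'})\prod_{l<l'}(x_l-x_{l'})$. Passing from $\nu$ to $\nu+nk$ changes each sum by an integer. It multiplies the last product by an integer, because $\prod_{l<l'}(l'-l)$ divides every integral Vandermonde determinant of size $n$. This gives the bound for $p<\infty$. For $p=\infty$, use $|V(x)|\le\prod(1+|x_l|)^{2n}$, $\gamma(k)\ge\frac n2\sum|k_l|(|k_l|-1)$ and $|V(\nu)|\ge2^{-n}\langle2s\rangle^{2n}$.
\end{proof}

\subsection{The Newton polygon}

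For $p<\infty$, the locus $|j|>1$ in $X(\C_p)$ is a disjoint union of open unit discs $U$, one for each cusp. Each has a coordinate $\rho$ with $q=\rho^w$, where $w\mid2N$ is the width. If $p\nmid2N$, then $U$ and $\rho$ are defined over the maximal unramified extension $\Q_p^{\rm nr}$. If $2s\notin\Z$, then $F$ is a power series in $\rho$. For $n=1$ the next lemma is due to Zapponi \cite{Z2}.

\begin{lemma}\label{lem-newton}
Let $2n+1<p<\infty$ and $p\nmid2N$. A cusp disc $U$ meets $D$ if and only if $2s\notin\Z$ and, after replacing $P$ by $-P$ if necessary, there is an integer $\kappa\ge0$ with
\[\sigma:=n-2s-\kappa>0,\qquad m:=\operatorname{ord}_p\sigma>0.\]
In that case put $L=\lfloor\kappa/2\rfloor+1$ and $e_i=w(s+i)$. Then:
\begin{itemize}
\item[(1)] $D\cap U$ consists of $e_i$ points with $|\rho|=p^{-m/e_i}$, for each $0\le i<L$.
\item[(2)] Distinct points of $D\cap U$ satisfy $|\rho-\rho'|=\max(|\rho|,|\rho'|)$.
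\item[(3)] If $m=1$, the $e_i$ points in (1) are conjugate over $\Q_p^{\rm nr}$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients of $F$ are $p$-integral. So $F$ has no zero unless some $\sigma=\nu_l+\nu_{l'}$ is divisible by $p$. At most one value $\sigma$ has this property. Replacing $P$ by $-P$ changes its sign, so we may assume $\sigma>0$. It arises from the $L$ disjoint pairs $\{l,\kappa-l\}$, $0\le l<L$.

Call a pair \emph{broken} by $k$ if $k$ is nonzero at one of its indices. If $k$ breaks exactly $i$ pairs, then $\operatorname{ord}_pV(\nu+nk)\ge m(L-i)$. A nonzero $k_l$ adds at least $\frac n2-|\nu_l|>0$ to $\gamma(k)$. Since $\sigma>0$, the unique cheapest way to break the pair $\{l,\kappa-l\}$ is $k_l=-1$, which adds $s+l$. Hence
\[\gamma(k)\ge\gamma_i:=\sum_{l<i}(s+l),\]
with equality only for $k=(-1,\dots,-1,0,\dots,0)$ with $i$ entries $-1$.

For this $k$, the entries of $\nu+nk$ are $\frac n2-s-l$ with $i\le l<n+i$. Their differences are units. Their sums are $\sigma+(\kappa-l-l')$ with $|\kappa-l-l'|\le2n<p$. So the valuation is exactly $m(L-i)$. Thus the Newton polygon of $F$ in $\rho$ has the vertices $(w\gamma_i,m(L-i))$, $0\le i\le L$, and no other term lies on it.

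The $i$-th side has length $e_i$. We have $p\nmid e_i$, because $2(s+i)+\sigma$ is an integer between $1$ and $n$. So each side has a separable binomial as its residual polynomial, which gives (1) and (2). For $m=1$ the factor belonging to each side is Eisenstein, which gives (3).
\end{proof}

We call $U$ \emph{regular} if $2n+1<p<\infty$, $p\nmid 2N$ and $m=1$. A place of $x\in D$ is regular if it puts $x$ in a regular disc. We write
\[h(x)=h(j(x)),\qquad h'(x)=\sum_{v\text{ not regular}}\log^+|j(x)|_v.\]

\section{Proof of Theorems \ref{thm-irr} and \ref{thm-orb}}

In this section we assume Theorems \ref{thm-ht} and \ref{thm-sep}. By Theorem \ref{thm-ht} and \eqref{hF}, there is an absolute constant $N_1$ such that all $x\in D$ satisfy
\begin{equation}\label{hrange}
h(x)\ll N,\qquad\text{and}\qquad h(x)\gg\log N\ \text{ if }N\ge N_1.
\end{equation}
We also assume the following result, which is proved in \S4.3.

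\begin{theorem}\label{thm-dist}
There are absolute constants $K$ and $N_1$ such that for $N\ge N_1$:
\begin{itemize}
\item[(1)] For each $x\in D$, the sum $\sum_v\log p$ over the regular places with $\langle2s\rangle\ge1/K$ is $\gg n\,h(x)$.
\item[(2)] $\sum_{x\in D}h'(x)\ll\#D\cdot\log2n$.
\item[(3)] For each $x\in D$ and $\epsilon>0$, we have $h'(x)\le\epsilon h(x)+O_{n,\epsilon}(1)$.
\end{itemize}
\end{theorem}

\subsection{The Hodge index inequality}

Let $D_1\subset D$ be the preimage of a nonempty Galois stable subset of $\cL_n(N)$. Assume $\delta:=\#D_1/\#D\le\frac12$. Put $m_x=1-\delta$ for $x\in D_1$ and $m_x=-\delta$ otherwise. By $S_3$-symmetry, $\Delta=\sum m_x\,(x)$ has degree zero on each component of $X$. Also $\sum m_x^2\le\#D_1$.

For a disc $U\subset X(\C_p)$ with a coordinate $\rho$ onto the open unit disc, put
\[\cE(U)=\sum_{x\ne x'\in D\cap U}m_xm_{x'}\log\frac1{|\rho(x)-\rho(x')|}+\sum_{x\in D\cap U}m_x^2\log\Big|\frac{dt}{d\rho}(x)\Big|.\]

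\begin{lemma}\label{lem-hodge}
For each $p\le\infty$, take a Galois stable family of disjoint discs covering $D$. Suppose that they are residue discs for almost all $p$, and that for $p=\infty$ each meets $D$ only in its centre. Then $\sum_p\sum_U\cE(U)\le0$.
\end{lemma}

\begin{proof}
Give $\Delta$ the Green function that equals $-\sum_{x\in D\cap U}m_x\log|\rho-\rho(x)|$ on each $U$ and vanishes elsewhere. This defines an integrable adelic $\Q$-divisor. Its curvature is supported on the boundaries of the discs, where the Green function is zero. So its self-intersection is its arithmetic degree along $\Delta$. Using $t-t(x)$ as a local equation at $x$, this degree is $\sum_p\sum_U\cE(U)$. By the Hodge index theorem of Faltings and Hriljac, in the form \cite[Theorem 1.3]{YZ}, an integrable adelic divisor of degree zero on a curve has self-intersection at most zero.
\end{proof}

Let $U$ be a regular disc. By Lemma \ref{lem-newton}-(3), the $i$-th group of $e_i$ points lies either in $D_1$ or outside it. Put $\epsilon_i=1$ or $0$ accordingly, and define
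\[T_i=\sum_{i\le l<L}(\epsilon_l-\delta),\qquad S_i=sT_i+(1-s)T_{i+1},\qquad Q(U)=\sum_{i<L}S_i^2.\]

\begin{proposition}\label{prop-main}
We have
\[\mathcal G:=\sum_p\sum_{U\text{ regular}}Q(U)\,w\log p\ \le\ \sum_{x\in D}m_x^2h'(x)+O\big(\#D_1(\log2n+\log\log N)\big).\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-hodge} to the regular discs and, for the remaining points, to the discs of Theorem \ref{thm-sep}. For $p=\infty$ we divide the radii by $3$, so that the discs are disjoint. Each disc of the second kind contributes $m_x^2\log(r_v\dd_v(t(x)))$, up to $O(m_x^2)$ when $p=\infty$.

In a regular disc we have $|dt/d\rho|=\dd_v(t)/|\rho|$. By Lemma \ref{lem-newton},
\begin{align*}
\cE(U)-\sum_xm_x^2\log\dd_v(t(x))&=\log p\sum_{i,l}(\epsilon_i-\delta)(\epsilon_l-\delta)\min(e_i,e_l)\\
&=w\log p\,\Big(sT_0^2+\sum_{i\ge1}T_i^2\Big).
\end{align*}
Now use the identity
\[sT_0^2+\sum_{i\ge1}T_i^2=Q(U)+s(1-s)\sum_i(T_i-T_{i+1})^2.\]
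Each group of $e_i$ points has $\sum\log|j|=w\log p$. Therefore
\begin{equation}\label{EU}
\cE(U)=Q(U)\,w\log p+\sum_{x\in D\cap U}m_x^2\big(\log\dd_v(t(x))+s(1-s)\log|j(x)|\big).
\end{equation}

It remains to sum over the places of a point $x$. The product formula gives
\[\sum\nolimits_v\log\dd_v(t)=-h(t)+O(1)=-\tfrac16h(x)+O(1).\]
Let $g_v$ be the N\'eron local height on $E$, and put $B_2(s)=\frac16-s(1-s)$ for $0\le s\le1$. By \cite[Chapter VI]{Sil}, $g_v(P)\ge\frac12B_2(s)\log^+|j|_v$, up to $O(1)$ at the infinite places. Since $P$ is torsion, $\sum_vg_v(P)=0$. Hence
\[\sum\nolimits_vs(1-s)\log^+|j|_v\ge\tfrac16h(x)-O(1).\]
So the two terms in the bracket of \eqref{EU} cancel globally, with a loss of at most $h'(x)+O(1)$. The bound for $\sum_v\log(1/r_v)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-gain}
Let $U$ be regular with $\langle2s\rangle\ge1/K$. Then
\[Q(U)\gg_K\min(L,\delta^2L^3),\qquad wQ(U)\gg_K\min\Big(1,\frac1{\delta n}\Big)\,\#(D_1\cap U).\]
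\end{lemma}

\begin{proof}
We have $s\ge1/2K$ and
\[S_i=I_i-\delta(L-1-i+s),\qquad I_i:=s\epsilon_i+\sum_{l>i}\epsilon_l.\]
If $L\le2$, the first bound follows from $|S_{L-1}|\ge s\delta$. Otherwise put $k=\min(\lfloor L/3\rfloor,\lfloor1/2\delta\rfloor)$ and $\beta=k\delta$. Then $\min(\delta L/6,1/4)\le\beta\le1/2$. For $0\le i<L-2k$, consider
\[S_{i+k}-S_i\equiv\beta+s(\epsilon_{i+k}-\epsilon_i),\qquad S_{i+2k}-S_{i+k}\equiv\beta+s(\epsilon_{i+2k}-\epsilon_{i+k})\pmod1.\]
Either one of these is $\beta$, or they are $\beta+s$ and $\beta-s$. In both cases one of $|S_i|,|S_{i+k}|,|S_{i+2k}|$ is at least $\min(\beta/2,1/4K)$. This proves the first bound.

Next, $\#(D_1\cap U)=w\sum I_i$, and every nonzero $I_i$ is at least $s$. If $I_i\ge2\delta L$, then $S_i^2\ge sI_i/4$. The other $I_i$ have sum at most $2\delta L^2$, and they vanish unless $\delta L>s/2$. In that case the first bound gives $Q(U)\gg_KL\ge\delta L^2/(\delta n)$.
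\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems \ref{thm-irr} and \ref{thm-orb}]
\textbf{Step 1.} We derive the basic inequality for large $N$.

Let $h_1$ and $h_1'$ be the averages of $h$ and $h'$ over $D_1$. Lemma \ref{lem-gain} and Theorem \ref{thm-dist}-(1) give
\[\mathcal G\gg\min(n,1/\delta)\,h_1\,\#D_1.\]
Theorem \ref{thm-dist}-(2) gives $\sum m_x^2h'(x)\le\#D_1\,(h_1'+O(\log2n))$. We insert these in Proposition \ref{prop-main}. For large $N$, the term $\log\log N$ is absorbed by $h_1\gg\log N$, and we obtain
\begin{equation}\label{basic}
\min(n,1/\delta)\,h_1\ll h_1'+\log2n.
\end{equation}

\textbf{Step 2.} We prove the assertions on orbits for large $N$.

Since $h_1'\le h_1$, \eqref{basic} gives $\min(n,1/\delta)\ll1+\log n/\log N$. So there is an absolute $n_0$ such that
\begin{equation}\label{delta}
1/\delta\ll1+\log n/\log N\qquad\text{for }n\ge n_0.
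\end{equation}
For $n<n_0$, we apply Theorem \ref{thm-dist}-(3) with a small absolute $\epsilon$. Then \eqref{basic} gives $h_1\ll1$, which contradicts \eqref{hrange} once $N\ge N_0$. So the action is transitive in that case. This proves Theorem \ref{thm-orb} for $N\ge N_0$.

Now let $n_0\le n\le N$. By \eqref{delta} we have $\delta\gg1$, so Theorem \ref{thm-dist}-(2) gives $h_1'\ll\log2n$. Then \eqref{basic} and \eqref{hrange} give $\log N\ll\log2n$. Hence no set $D_1$ exists when $N\ge(2n)^A$ with $A$ large, and the action is transitive.

\textbf{Step 3.} We prove that $\ell_{n,N}$ is irreducible for $N\ge(2n)^A$.

By Step 2 it is a power of an irreducible polynomial, so it suffices to find a simple root. Take a prime $p$ with $M/2<p<M$. Enlarging $A$, we have $p>2n+1$, $p\nmid2N$ and $p^2>nN$. So every cusp disc at $p$ that meets $D$ is regular, and its points have $\log|j|=\log p/(s+i)$.

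Take $s=(M-p)/2M\in\frac1N\Z$, so that $\sigma=p/M$ and $\kappa=n-1$. By Lemma \ref{lem-newton} there is a Lam\'e point with this $s$ and with $i=0$. Any Lam\'e point on the same curve has the same $s$ and $i$. The first side of the Newton polygon determines $\zeta_0q^s$ up to a factor congruent to $1$. Since $p\nmid N$, it determines $P$. So the root is simple, and Theorem \ref{thm-irr} is proved.

\textbf{Step 4.} We prove Theorem \ref{thm-orb} for $N<N_0$.

We may assume that $n$ is large, and that $N\ne4$, since $L_n(4)=0$. Then $M\ge3$. Take a cusp with $s=1/N$ and the primes
\[p\equiv-2M/N\pmod M,\qquad 0.7Mn\le p\le0.8Mn.\]
For each of them, Lemma \ref{lem-newton} with $\sigma=p/M$ gives a regular disc with $L\gg n$. In particular $\#D\asymp n^2$. The sum of $\log p$ over these primes is $\gg n$, so Lemma \ref{lem-gain} gives $\mathcal G\gg\min(n^2,\delta^2n^4)$. On the other hand, $h'(x)\ll1$ by \eqref{hrange}, so Proposition \ref{prop-main} gives $\mathcal G\ll\delta n^2\log n$. Hence
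\[\text{either}\quad\delta\gg1/\log n\quad\text{or}\quad\#D_1\ll\log n.\]
Form the union of the orbits of the second kind by adding them one at a time. It cannot jump from size $O(\log n)$ to size $\gg n^2/\log n$, so it has $O(\log n)$ elements. This completes the proof.
\end{proof}

\section{Heights of Lam\'e points}

\subsection{The size of $\omega$ at finite places}

Let $v$ be a finite place, and let $dz$ be a N\'eron differential of the semistable model. Let $\|\varphi\|$ be the absolute value of $\varphi$ at the Gauss point of the identity component. Put $\vartheta_p=\vartheta$ if $p\mid M$, and $\vartheta_p=0$ otherwise.

\begin{lemma}\label{lem-local}
\begin{itemize}
\item[(1)] $\|\varphi\|\le|W|$ and $\log\|\varphi\|\le\vartheta_p$.
\item[(2)] If $|j|\le1$, then $\log\|\varphi\|\ge\log|\Lambda_n|-\vartheta_p$.
\item[(3)] If $|j|>1$, then $\|\varphi\|\ge|\Lambda_n||q|^n$, and $\|\varphi\|\ge|\sigma|$ for some $\sigma\in\cR(s)$.
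\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the skeleton of the Berkovich curve $E$, which is a point or a circle. Each component of its complement is a translate of the formal group $\hat E$. This is an open unit disc with a coordinate $T$ such that $dz/dT$ is a unit. A nonzero torsion point of $\hat E$ has $p$-power order and satisfies $|T|\ge p^{-1/(p-1)}$.

(1) We have $\|\varphi\|=|W|\prod|T(a)|$, where $a$ runs over the poles in $\hat E$. This gives the first bound.

Consider an open disc of radius $r$ that contains a pole but not $0$. On it $1/\varphi$ is holomorphic, with derivative $\pm1$ at the pole. So $|\varphi|\le1/r$ at its boundary point. If some pole lies outside $\hat E$, this gives a point of $\Sigma$ with $|\varphi|\le1$. The function $\log|\varphi|$ is concave on $\Sigma$ away from the Gauss point, so it is smallest at that point, and $\|\varphi\|\le1$. If all poles lie in $\hat E$, take $r=\max|T(a_i)|$. Then $\|\varphi\|\le1/r\le1/|T(2P)|$, and $M$ is a power of $p$.

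(2) Suppose $\eta:=\|\varphi\|/|\Lambda_n|<1$. In a residue disc, let $T_i$ and $T_i'$ be the coordinates of the poles with residues $1$ and $-1$. Taking residues of $T^k\omega$ gives
\[\Big|\sum T_i^k-\sum T_i'^k\Big|\le\|\varphi\|\qquad(k\ge0).\]
For $k=0$, this shows that there are equally many poles of each kind. So $2P\in\hat E$, and $M$ is a power of $p$.

Suppose moreover that $\eta<p^{-1/(p-1)}$. Exponentiating the generating series of the power sums, we see that the elementary symmetric functions of the $T_i$ and of the $T_i'$ differ by at most $\eta$. A sum in the formal group is an integral power series in these functions. Hence $|T(2P)|\le\eta$, which is impossible.

(3) The slopes of $\frac1M\log|G|$ along $\Sigma$ are the residues $\sigma$ of $\omega$ on the corresponding annuli, and $|\varphi|\ge|\sigma|_p$ on such an annulus. By \eqref{Y} the slopes lie in $\pm2s+\Z$, so they are nonzero by Lemma \ref{lem-theta}-(2). They have mean zero, and any two differ by an integer of size at most $n$. So all of them lie in $\pm\cR(s)$, and an annulus next to the Gauss point gives the second bound.

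Two of the slopes are different. Hence $|\varphi|\ge|\Lambda_n|$ somewhere on $\Sigma$. Since $\log|\varphi|$ has slopes at most $2n$ and $\Sigma$ has length $\log|1/q|$, the first bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ht} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-ht}]
(1) Adjoining $G^{1/M}$ defines an isogeny $\pi:E'\to E$ of degree $M$. At a finite place write $\pi^*dz=c_v\,dz'$ with N\'eron differentials. Then
\[h_F(E)=h_F(E')+\tfrac12\log M+\sum_{v\text{ finite}}\log|c_v|_v,\]
and $|c_v|=1$ for $p\nmid M$.

For $p\mid M$, take a residue disc of the identity component that contains no pole of $\omega$. By Lemma \ref{lem-local}-(1), the series $\exp\int\omega$ converges for $|T|<r:=p^{-1/(p-1)}e^{-\vartheta_p}$. So $\pi$ has a section over this smaller disc. The image of a disc in $E'$ lies in a translate of the formal group. Schwarz's lemma then gives $|c_v|^{-1}\le1/r$. Now use $h_F(E')>-\frac34$.

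(2) The leading coefficient $W\,dz^{\otimes(2n+1)}$ of $\omega$ at $0$ is intrinsic. Hence
\[(2n+1)h_F(E)=-\sum\nolimits_v\log\|W\,dz^{\otimes(2n+1)}\|_v.\]
At an infinite place, consider the component of $G^{-1}(\C\setminus(-\infty,0])$ that contains $0$. It is a disc, on which $G$ is a cyclic cover of degree $2n+1$. It has a uniformization $\psi$ by the unit disc with
\[G(\psi(\rho))=\Big(\frac{1+\rho^{2n+1}}{1-\rho^{2n+1}}\Big)^2.\]
Therefore $M|W||\psi'(0)|^{2n+1}=4(2n+1)$. Also $\pi|\psi'(0)|^2\le\operatorname{area}(E)$, because $\psi$ is injective. So the norm of $W\,dz^{\otimes(2n+1)}$ is at least $4(2n+1)/M$. Adding Lemma \ref{lem-local}, and using $\vartheta<\log4$, we obtain
\begin{equation}\label{upper}
(2n+1)h_F(E)\le\log\Lambda_n+\log M+\sum_{v\text{ bad}}\beta_v,
\end{equation}
where
\[\beta_v=\min\Big(n\log|j|_v,\ \max_{\sigma\in\cR(s)}\log^+|\sigma|_v^{-1}\Big).\]
Each $M\sigma$ is a positive integer not exceeding $nM$. So $\beta_v\le\log(nM)$, and $\beta_v=0$ for $p>nM$.
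\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $j$ is integral, Theorem \ref{thm-ht}-(2) gives $h_F(E)\le\frac13\log M+O(1)$. Theorem \ref{thm-ht}-(1) gives $h_F(E)\ge\frac12\log M-O(\log\log N)$. So $N$ and $h_F(E)$ are bounded. By Schneider's theorem, $\tau$ is transcendental when $j(\tau)$ is algebraic but not integral. This proves the first part of (1). Only finitely many CM curves have bounded height \cite{Hab}, which gives (2).

For (3), Theorem \ref{thm-ht}-(1) bounds $N$. Theorem \ref{thm-ht}-(2) then bounds $n$, since $\log\Lambda_n\sim n$.

Finally, let $n=1$ and let $j$ be integral. At each infinite place, $P$ is a critical point of the Green function $g_v$ and is not a half period. So it is a global minimum, by Lin and Wang \cite{LW3}. The values of $g_v$ at the three half periods add up to $-\log2$, so $g_v(P)\le-\frac13\log2$. The finite places contribute at most $\log p/\phi(N)$ to $\sum_vg_v(P)=0$ if $N$ is a power of $p$, and nothing otherwise. Hence $N\in\{3,4,5,7,11\}$. For $N=5,7,11$, all these curves have bad reduction at $3$ by \cite[\S7]{Z2}.
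\end{proof}

\subsection{Proof of Theorem \ref{thm-dist}}

We need to know that the height is not concentrated on a few values of $s$. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem-elk}
Let $P$ have order $N$ on $E/\overline\Q$, and let $a\in\Z$. The sum $\sum_v\log^+|j|_v$ over the places with $s\equiv\pm a/N\pmod 1$ is $\ll(h(j)+\log N)/N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-dist}]
Let $3\le K\le N$. Call $s$ \emph{good} if $\langle2s\rangle\ge1/K$ and no $N\sigma$ with $\sigma\in\cR(s)$ is divisible by a prime power $p^m>(Kn)^2$ with $m\ge2$.

Each positive integer $N\sigma\le nN$ comes from at most four values of $s$. The sum of $p^{-m}$ over these prime powers is $\ll1/(Kn)$. So only $O(N/K)$ values of $s$ are not good. By Lemma \ref{lem-elk} and \eqref{hrange}, for large $N$,
\begin{equation}\label{exc}
\sum_{v:\ s\text{ not good}}\log^+|j|_v\le C_0\,h(x)/K
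\end{equation}
with an absolute $C_0\ge1$. At a bad place with good $s$, one of the following holds:
\begin{itemize}
\item[(i)] $p\le Kn$, and $|\sigma|_p^{-1}\le(Kn)^2$ for all $\sigma\in\cR(s)$;
\item[(ii)] $p>Kn$, $p\nmid N$, and the place is regular.
\end{itemize}
Indeed, if $p>Kn$ and $p\mid N$, then $|\sigma|_p\ge1$ for all $\sigma$. In that case $\Gamma_p(s)=1$, and $F$ has no zero.

\textbf{Step 1.} We prove (1).

Take $K=130C_0$. For large $N$ we have $h(x)\le13h_F(E)$ and $\log M\le2.1\,h_F(E)$. In \eqref{upper}, the places where $s$ is not good contribute at most $0.1\,n\,h_F(E)$. The places of type (i) contribute $O(n)$. At those of type (ii), $\beta_v\le\log p$. So the sum in (1) is at least
\[(1.9n-1.1)h_F(E)-O(n)\gg n\,h(x).\]

\textbf{Step 2.} We prove (3).

Take $K=\max(3,C_0/\epsilon)$. If $N<K$, then (3) follows from \eqref{hrange}. Otherwise, by \eqref{exc}, it remains to bound $\log|1/q|$ in terms of $n$ and $K$, at the infinite places with good $s$ and at the places of type (i). There $\Gamma_p(s)=O_{n,K}(1)$, and every nonconstant term of $F$ has exponent at least $1/2K$. Lemma \ref{lem-size} and Schwarz's lemma give the bound.

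\textbf{Step 3.} We prove (2).

Places with $2s\in\Z$ contribute $O(1)$ to $h'(x)$, by Lemma \ref{lem-elk} and \eqref{hrange}. At any other cusp, Jensen's formula and Lemma \ref{lem-size} show that the zeros of $F$ satisfy $\sum\log|1/q|\ll w\log\Gamma_p(s)$. For $p=\infty$ we count here only the zeros with $|q|\le e^{-\pi\sqrt3}$, which suffices.

The cusps with a given $\pm s$ have total width $O(N)$. So the infinite places contribute
\[\ll N\sum_s\big(n^2\log2n+n\log\langle2s\rangle^{-1}\big)\ll n^2N^2\log2n.\]
Consider a finite prime $p$ and a disc that is not regular. An element $\sigma$ affects $\Gamma_p(s)$ only if $p\le2n+1$ or $p^2\mid N\sigma$. Writing $a=N\sigma$, these discs contribute
\[\ll nN\sum_{a\le nN}\ \sum_{p\le2n+1\text{ or }p^2|a}\operatorname{ord}_p(a)\log p\ll n^2N^2\log2n.\]
Finally, $\#D\gg n^2N^2$ by Theorem A.
\end{proof}

\section{Separation of zeros of pre-modular forms}

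\begin{proof}[Proof of Theorem \ref{thm-sep}]
\textbf{Step 1.} We treat the primes $2n+1<p<\infty$ with $p\nmid2N$.

If $|j(x)|>1$, the disc $|\rho-\rho(x)|<|\rho(x)|$ has the required properties by Lemma \ref{lem-newton}-(2). If $|j(x)|\le1$, we must show that distinct points of $D$ have distinct reductions.

By Lemma \ref{lem-local}, $\|\varphi\|=1$. So $\omega$ reduces to a nonzero logarithmic differential $\bar\omega$, which has only simple poles. Let $2n'\le2n$ be its order at $0$. Reducing \eqref{ric} gives $n'(n'+1)\equiv n(n+1)\pmod p$, so $n'=n$. Thus the points $0,\pm a_i$ remain distinct, and $G$ reduces to a tame cover $\bar G$ with the same ramification.

Suppose that $x_1,x_2\in D$ have the same reduction $(\bar E,\bar P)$. Let $f$ be a function on $\bar E$ with divisor $\sum(\bar a_{1,i})-\sum(\bar a_{2,i})$. Then $g=f(z)/f(-z)$ has degree at most $2n$, with $g(0)=1$ and $g^M=\bar G_1/\bar G_2$. So $g-1$ vanishes to order at least $2n+1$ at $0$. Hence $g=1$ and $\bar G_1=\bar G_2$.

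A tame cover of $\mathbb P^1$ branched over $0,1,\infty$ lifts uniquely \cite[Expos\'e XIII]{SGA}. So there is an isomorphism $E_1\to E_2$ that commutes with $G_1,G_2$ and reduces to the identity. It preserves the origin, and it respects the level structures because $p\nmid2N$. Thus $x_1=x_2$.

\textbf{Step 2.} We bound the accessory parameter.

At a finite place, differentiation with respect to the N\'eron differential does not increase $\|\cdot\|$. So \eqref{ric} and Lemma \ref{lem-local}-(1) give $|B|\le|12|^{-1}e^{2\vartheta_p}$.

At an infinite place, take the lattice $\Z+\Z\tau$ with $\tau$ in the standard fundamental domain. Let $Z(a+b\tau)=\zeta(a+b\tau)-a\eta_1-b\eta_2$, for real $a,b$, be Hecke's function; here $\zeta$ is the Weierstrass function and $\eta_1,\eta_2$ are its quasi-periods. Since $y$ has unitary multipliers,
\[\chi=\sum_i\big(Z(z-a_i)-Z(z)\big),\qquad\chi'=\sum_i\big(\wp(z)-\wp(z-a_i)\big).\]
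By \eqref{ric},
\[|B|^{1/2}\le|\chi|+n|\wp(z)|^{1/2}+\sum_i|\wp(z-a_i)|^{1/2}.\]
The averages of $|Z|$ and $|\wp|^{1/2}$ over the torus are bounded uniformly in $\tau$. Averaging, we get $|B|\ll n^2$.

\textbf{Step 3.} We write Painlev\'e VI equation in a chart at $x$.

Put $\theta_0=-n/2$, $\theta_4=n-\frac12$ and
\[H=\lambda(\lambda-1)(\lambda-t)\mu^2-\tfrac12(\lambda^2-2t\lambda+t)\mu+\theta_0(\theta_0+\theta_4)(\lambda-t).\]
Let $(\lambda,\mu)=(\lambda^{(n-1)}_{r,s},\mu^{(n-1)}_{r,s})$ be the solution constructed in \cite[\S4]{CKL} of the system with Hamiltonian $H/(t(t-1))$. We use the following facts from \cite[Proposition 4.3 and Theorems 4.9, 4.16--4.18]{CKL}.
\begin{itemize}
\item[(a)] $\lambda$ and $\mu$ are rational functions on $X$, defined over $\overline\Q$. Different pairs $\pm(r,s)$ give different solutions, so $t$ and $\lambda$ generate the function field of each component.
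\item[(b)] $D$ is the set of negative poles of $\lambda$. These poles are simple, and $\lambda\mu$ is holomorphic there with value $-\theta_0$.
\item[(c)] At such a pole, the associated linear equation tends to the Lam\'e equation of that point.
\end{itemize}

Make the canonical change of variables $\lambda=1/\xi$, $\mu=-\xi(\theta_0+\xi\eta)$. By (b), $\xi$ vanishes at $x$ and $\eta$ is holomorphic there. The function $H$ becomes a fixed polynomial in $\xi,\eta,t,n$ with coefficients in $\Z[\frac12]$, and
\begin{equation}\label{H0}
H|_{\xi=0}=-(n-\tfrac12)\eta+\tfrac n4(t-n).
\end{equation}
In the variable $\mathsf x=(\wp-e_1)/(e_2-e_1)$, where $e_1,e_2,e_3$ now denote the half-period values of $\wp$, the associated linear equation is \cite[Chapter 3]{IKSY}
\begin{multline*}
y''+\Big(\frac{1/2}{\mathsf x}+\frac{1/2}{\mathsf x-1}+\frac{1/2}{\mathsf x-t}-\frac1{\mathsf x-\lambda}\Big)y'\\
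+\frac1{\mathsf x(\mathsf x-1)}\Big(\theta_0(\theta_0+\theta_4)-\frac H{\mathsf x-t}+\frac{\lambda(\lambda-1)\mu}{\mathsf x-\lambda}\Big)y=0.
\end{multline*}
Let $\lambda\to\infty$ with $\lambda\mu\to-\theta_0$, and compare with \eqref{lame}. With $t_0=t(x)$, this gives
\begin{equation}\label{HB}
4H(x)=\frac{n(n+1)(2t_0-1)}3+\frac B{e_2-e_1}.
\end{equation}

\textbf{Step 4.} We treat the remaining places.

The action of $S_3$ preserves $D$. It also preserves the relative radius $r_v$, up to a constant factor when $p=\infty$. So we may assume $|t_0|\le1$, together with $|t_0-1|=1$ if $p<\infty$ and $|t_0-1|\ge\frac12$ if $p=\infty$.

The discriminant of $E$ is $16(e_2-e_1)^6t_0^2(t_0-1)^2$. With the normalizations of Step 2, it follows that $|e_2-e_1|\ge1$ for $p<\infty$ and $|e_2-e_1|\gg1$ for $p=\infty$. Put
\[A_v=\max\big(1,\ |\eta(x)|,\ |n|,\ |2|^{-1},\ |2n-1|^{-1}\big).\]
By \eqref{H0}, \eqref{HB} and Step 2, we have $\sum_v\log A_v\ll\log2n$.

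Write $t=t_0(1+\varsigma)$. The system becomes
\[\frac d{d\varsigma}(\xi,\eta)=\frac{(\partial_\eta H,-\partial_\xi H)}{(1+\varsigma)(t_0-1+t_0\varsigma)},\qquad \xi(0)=0,\quad\frac{d\xi}{d\varsigma}(0)=\frac{n-\frac12}{1-t_0}.\]
For $p<\infty$, the $k$-th derivatives of $\xi$ and $\eta$ at $0$ are bounded by $A_v^{O(k)}$, and $|k!|\ge p^{-(k-1)/(p-1)}$. So there is an absolute integer $c$ such that the solution converges, and $\xi$ vanishes only at $\varsigma=0$, in the disc
\[|\varsigma|<r_v:=p^{-1/(p-1)}A_v^{-c}.\]
For $p=\infty$, Cauchy's existence theorem gives the same with $r_v=(2A_v)^{-c}$.

The map $(t,\xi)$ sends this disc into the image of a component of $X$. By (a), that component is the normalization of its image, so the disc lifts to $X$. By (b), the lift meets $D$ only in $x$. Finally, the sum of $\log p/(p-1)$ over the primes with $p\le2n+1$ or $p\mid2N$ is $\ll\log2n+\log\log N$. This completes the proof.
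\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-elk}}

We adapt Elkies' argument \cite[Chapter VI]{Lang}. Put $\alpha_k=1+\cos(2\pi ka/N)$. This is a nonnegative, positive definite function of $k\in\Z/N\Z$. Extend $B_2$ periodically, so that $\frac12B_2(x)=\frac1{4\pi^2}\sum_{l\ne0}e^{2\pi ilx}/l^2$. Then
\begin{equation}\label{four}
\sum_{k\ne0}\alpha_k\,\tfrac12B_2(ks)\ge\frac N{4\pi^2}\mathbf 1_{s\equiv\pm a/N}-\frac16.
\end{equation}
At a finite place, $g_v(kP)\ge\frac12B_2(ks)\log^+|j|_v$.

At an infinite place, let $u$ be a point of $E$ with $|u|=|q|^{s'}$, $0\le s'<1$. Then
\[g_v(u)=\tfrac12B_2(s')\log|1/q|+R(u),\qquad R(u)=-\sum_\mathsf w\log|1-\mathsf w|,\]
where $\mathsf w$ runs over $q^mu$ $(m\ge0)$ and $q^m/u$ $(m\ge1)$. Put $\varrho=1-1/N$ and $R_\varrho(u)=-\sum_\mathsf w\log|1-\varrho\mathsf w|$.

The Fourier coefficients of $g_v$ are nonnegative. Those of $R_\varrho$ are obtained by multiplying them by $0$ or by a power of $\varrho$. So $R_\varrho$ is positive definite, and $\sum_{k\in\Z/N\Z}\alpha_kR_\varrho(kP)\ge0$. Its value at the origin is $\log N+O(1)$. Since $|1-\varrho\mathsf w|^2\ge\varrho|1-\mathsf w|^2$ for $|\mathsf w|\le1$, and $|q|\le e^{-\pi\sqrt3}$, we have $R\ge R_\varrho-O(1/N)$. Therefore
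\[\sum_{k\ne0}\alpha_kR(kP)\ge-2\log N-O(1).\]

Now $\sum_v\sum_{k\ne0}\alpha_kg_v(kP)=0$, because the points $kP$ are torsion. We insert the bounds above and \eqref{four}, and use $\log|1/q|\asymp1+\log^+|j|$ at the infinite places. This gives
\[N\sum_{v:\ s\equiv\pm a/N}\log^+|j|_v\ll h(j)+\log N.\qed\]

\end{document}
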